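\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\B}{{\sf B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{There are minimal undecidable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an undecidable structure that is interpretable in every undecidable structure it interprets. As a consequence, there are recursively enumerable essentially undecidable theories that are minimal for weak interpretability and for semantic embeddability.
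\end{abstract}

\maketitle

\section{Introduction}

Undecidability is usually proved by interpreting something already known to be undecidable. The weaker the interpreted object, the more widely it applies. So one would like to know: \emph{can the process of weakening come to an end?}

For recursively enumerable (RE) theories ordered by interpretability, it cannot. Pakhomov, Murwanashyaka and Visser \cite{PMV} prove that none of the essentially undecidable ones is minimal. Cheng \cite{Cheng} and Visser \cite{Visser} obtain the same conclusion for effective inseparability and for essential hereditary undecidability.

In \cite{PMV}, a theory is weakened by taking its disjunction with another theory. This adds new models, but it does not simplify the old ones. It leaves open whether every undecidable \emph{structure} defines a strictly simpler undecidable structure. The equivalence relations used in \cite{PMV} always do: see Example~\ref{jan}. We show that some structures do not.

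We introduce a decidable theory $\B$ of random bipartite graphs with parity constraints. Its completions $\B_X$ are indexed by the sets $X$ of positive even numbers. Our main result is a dichotomy.

\begin{theorem}\label{main}
Let $N$ be a structure of finite signature that is interpretable in a model of $\B_X$. Then the theory of $N$ is decidable and $\omega$-categorical, or it interprets $\B_X$.
\end{theorem}

Interpretability has here the same inclusive meaning as in \cite{PMV}. So the answer given there is reversed when we consider complete theories in place of RE theories.

\begin{corollary}\label{complete}
Every non-zero Turing degree contains a theory that is interpretability-minimal among undecidable complete theories. This theory has a countable model that is interpretable in every undecidable structure it interprets.
\end{corollary}

The answer is also reversed for RE theories, if we use the weak interpretability of Tarski, Mostowski and Robinson \cite{TMR} or the semantic embeddings of Rabin \cite{Rabin}.

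\begin{theorem}\label{re}
There is an essentially undecidable RE theory $T$ with the following properties.
\begin{enumerate}[i.]
\item If an essentially undecidable theory $U$ is weakly interpretable in $T$, then $T$ is weakly interpretable in $U$.
\item $T$ is minimal for semantic embeddability among essentially undecidable RE theories.
\item If an essentially undecidable theory $U$ is faithfully interpretable in $T$ without parameters, then $U$ interprets $T$.
\item All consistent RE extensions of $T$ have the same low Turing degree.
\end{enumerate}
\end{theorem}

Item (iv) answers the open question of \cite{PMV}, whether essentially Turing persistent theories exist outside the degree $0'$. This item is an easy consequence of known results on Martin--Pour-El theories. The other three depend on Theorem~\ref{main}.

The difficulty is to control interpretations of arbitrary dimension, which may forget how their elements are built from coordinates. For related work, see Lu \cite{Lu} on reducts of the random bipartite graph, and Ahlman and Koponen \cite{AK} on imaginary sorts of simple homogeneous structures. We have to combine the two operations, and we use forking in the interpreted structure to recover the coordinates.

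Section~\ref{basic} fixes terminology and Section~\ref{blocks} introduces $\B$. In Section~\ref{dich} we prove Theorem~\ref{main} and Corollary~\ref{complete}. Theorem~\ref{re} is proved in Section~\ref{resec}.

\section{Some Basic Concepts}\label{basic}

All signatures are finite. Theories need not be RE. A structure is \emph{decidable} if its theory is. We count finite structures as $\omega$-categorical. A theory is \emph{essentially undecidable} if it is consistent and has no consistent decidable extension.

Interpretations may have pieces, several dimensions, a restricted domain, a defined identity and parameters. In an interpretation between structures, the parameters are arbitrary elements. In an interpretation between theories, they range over a non-empty definable set, and every choice must work. We write $V\rhd U$ if $V$ interprets $U$. The interpretation is \emph{faithful} if $V$ proves the translations of the theorems of $U$ only.

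A theory $U$ is \emph{weakly interpretable} in $V$ if a consistent extension of $V$ interprets $U$. It is \emph{semantically embeddable} in $V$ if there is one translation $\tau$ such that each completion of $U$ is the theory of a structure defined by $\tau$, for some choice of parameters, in some model of $V$. The second relation is a preorder.

We use the following facts about supersimple theories, with imaginaries added. See \cite{KP,BPW,Wagner}.
\begin{itemize}
\item Forking independence $\ind$ is symmetric and transitive, and has extension and finite character. Every type is a non-forking extension of its restriction to some finite set. A type of finite $\SU$-rank keeps its rank exactly in its non-forking extensions.
\item The Independence Theorem holds over every algebraically closed set $A$. That is, if $D_1,\dots,D_n$ are independent over $A$, then non-forking extensions to the sets $AD_i$ of one type over $A$ have a common non-forking extension.
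\item Canonical bases consist of imaginaries. For $C\subseteq D$, we have $e\ind_C D$ iff $\mathrm{Cb}(e/D)\subseteq\acl(C)$.
\end{itemize}

\section{The Theory of Blocks}\label{blocks}

\subsection{The Axioms}

The language of $\B$ has a predicate for \emph{points} and a binary incidence relation ${\sf I}$. The objects that are not points are called \emph{lines}. A finite non-empty set of points is \emph{even} if every line is incident with an even number of its members. A \emph{block} is a minimal even set. The axioms are the following schemes.
\begin{enumerate}[{\sf B}1.]
\item ${\sf I}$ relates points to lines.
\item Blocks have even size, and distinct blocks are disjoint.
\item Let $E\subseteq D$ be finite sets of points. If $E$ meets every block contained in $D$ in an even number of points, then infinitely many lines have trace $E$ on $D$.
\item Suppose there is a block of size $m$. Let $b_1,\dots,b_r$ be distinct lines and let $E_1,\dots,E_r\subseteq\{1,\dots,m\}$ have even size. Then there are infinitely many blocks $\{a_1,\dots,a_m\}$ such that ${\sf I}(a_i,b_j)$ iff $i\in E_j$.
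\item Let $E\subseteq D$ be finite sets of lines. For each $k$, there are infinitely many points outside the blocks of size $\le k$ that lie on the lines in $E$ and on no other line in $D$.
\end{enumerate}
For positive even $m$, let ${\sf A}_m$ say that there is a block of size $m$. The theory $\B_X$ is $\B+\{{\sf A}_m\mid m\in X\}+\{\neg{\sf A}_m\mid m\notin X\}$.

A point is \emph{loose} if it lies in no block. An \emph{atom} is a line, a block or a loose point. A set is \emph{closed} if it is a union of atoms. The \emph{link} between a line and a block or loose point is the trace of the line on it. Thus a link with a block is a subset of even size. No other pairs of atoms have links.

\begin{lemma}\label{qe}
Each $\B_X$ is consistent and complete. In an $\omega$-saturated model, every finite closed set can be extended by a new line, a new loose point, or a new block of any size in $X$, with any prescribed links. Isomorphisms between finite closed sets that respect blocks are elementary.
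\end{lemma}

\begin{proof}
Build a countable graph by repeatedly adding lines, points and designated sets with sizes in $X$, in such a way that every finite prescription of links is met. The even sets of this graph are exactly the finite unions of designated sets. So it satisfies $\B_X$. In an $\omega$-saturated model, the extension property follows from {\sf B}3--{\sf B}5. The remaining claims follow by back-and-forth.
\end{proof}

Hence the ${\sf A}_m$ are independent over $\B$, and every sentence is effectively equivalent to a boolean combination of them. So $\B$ is decidable and $\B_X$ has the Turing degree of $X$. In this respect $\B$ imitates Janiczak's theory, as presented in \cite{PMV}. We also see that $\B_X$ has only countably many types.

When a number $k$ is fixed, we call a block \emph{small} if its size is at most $k$, and a point \emph{plain} if it lies in no small block. The \emph{$k$-closure} of a tuple is obtained by adding the small blocks that meet it. Its \emph{$k$-type} is the isomorphism type of its $k$-closure, with the entries named and the small blocks marked. Each $k$-type is expressed by a formula, and there are finitely many of them in each arity. By Lemma~\ref{qe} and compactness, the truth value of any formula depends only on the $k$-type, for all large $k$.

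\begin{lemma}\label{modify}
Suppose $n\in X\cap X'$, and $X$ and $X'$ differ only below $n$. Then $\B_X\rhd\B_{X'}$, by a translation that depends only on $n$ and on the parts of $X$ and $X'$ below $n$.
\end{lemma}

\begin{proof}
To remove a size, delete the blocks of that size. To add a size $m<n$, take distinct lines $b_1,\dots,b_{n-1}$ as parameters. Consider the blocks $\{a_1,\dots,a_n\}$ on which each $b_j$ has trace $\{a_j,a_n\}$. Their points are definably numbered. In each of these blocks, delete $a_{m+1},\dots,a_n$, and redefine the incidence of $a_m$ as the sum modulo $2$ of the incidences of $a_1,\dots,a_{m-1}$. Finally, delete the $b_j$. The axioms for the new graph follow directly from those for the old one.
\end{proof}

\subsection{Supports}

Let $M$ be a monster model of $\B_X$. A \emph{copy} of an object over a set $K$ is its image under an automorphism of $M$ that fixes $K$ pointwise. Closed sets containing a closed set $K$ are \emph{unlinked} over $K$ if their parts outside $K$ are disjoint and have no incidences between them.

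\begin{lemma}\label{support}
Every $e\in M^{\sf eq}$ is definable over a least finite closed set $\supp(e)$. If $e$ is algebraic over a closed set $K$, then $\supp(e)\subseteq K$. Each sort has only finitely many elements with support inside a given finite closed set.
\end{lemma}

\begin{proof}
Suppose $e$ is definable over each of the finite closed sets $C$ and $C'$, and put $K:=C\cap C'$. Every enumerated copy of $C$ over $K$ defines a copy of $e$. By moving $C$ over $C'$, we find a copy that is unlinked with $C$ over $K$ and defines $e$ itself. All unlinked pairs of copies have the same type, and any two copies are unlinked with a common third. So all copies define $e$, and $e$ is definable over $K$. This gives the first claim. The second holds since an atom outside $K$ has infinitely many copies over $K$.

For the third, suppose the equivalence relation that defines the sort depends only on $k$-types. Let $\vec a$ and $\vec a'$ represent elements with support inside $K$, and let them have the same $k$-type over $K$. Take a copy $\vec a''$ of $\vec a$ whose closure is unlinked with the closures of both over $K$. Then $\vec a''$ is equivalent to $\vec a$. It is therefore equivalent to $\vec a'$, since $(\vec a,\vec a'')$ and $(\vec a',\vec a'')$ have the same $k$-type.
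\end{proof}

The support of a tuple is the union of the supports of its entries. On each sort, the number of atoms in the support is bounded.

\section{Interpretable Structures}\label{dich}

Let $N$ be interpreted in the monster model $M$, with parameters in a finite closed set $K_0$. Since $M$ is infinite, we may assume there is just one piece, of dimension $d$. From now on, $K$ and $L$ range over finite closed sets containing $K_0$, and we include $K_0$ in every support.

\emph{Definability, types, conjugacy, $\acl$, $\SU$ and $\ind$ refer to $N^{\sf eq}$, unless we mention $M$.} Supports and copies always refer to $M$. We write $\gen K$ for the set of elements of $N^{\sf eq}$ with support inside $K$. This set is algebraically closed. We say that $e$ and $e'$ are \emph{apart over $K$} if $\supp(e)\cap\supp(e')\subseteq K$, and we use the same word when $e'$ is a closed set.

\subsection{Windows}

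A \emph{window} over $K$ consists of:
\begin{itemize}
\item $M$-types $\alpha$ and $\beta$ over $K$, of a loose point and of a line outside $K$;
\item maps $f$ and $g$ from $\alpha$ and $\beta$ into $N^{\sf eq}$, both $M$-definable over $K$;
\item a relation $R$, definable over $\gen K$, such that $R(f(a),g(b))$ iff ${\sf I}(a,b)$, for all $a\models\alpha$ and $b\models\beta$.
\end{itemize}
Such an $R$ exists as soon as the incident and the non-incident pairs give $(f(a),g(b))$ different types over $\gen K$. The two cases of Theorem~\ref{main} will correspond to the absence and the presence of a window.

\begin{lemma}\label{tame}
If there is no window, then $N$ is decidable and $\omega$-categorical.
\end{lemma}

\begin{proof}
Choose $k\ge d$ such that all blocks in $K_0$ are small and the formulas of the interpretation depend only on $k$-types over $K_0$. Let $M'$ be $M$ without the blocks of size $>k$. This is a model of $\B_{X\cap[0,k]}$. So $(M',K_0)$ is decidable and $\omega$-categorical, and its $k$-types are complete types. The same unions of $k$-types that define $N$ in $M$ define a structure $N'$ in $M'$.

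We show by induction on $\varphi$ that $N\models\varphi(\vec u)$ iff $N'\models\varphi(\vec u')$, whenever the representatives $\vec u$ in $M$ and $\vec u'$ in $M'$ have the same $k$-type over $K_0$. Only the quantifier step needs attention. If $N\models\varphi(\vec u,v)$, we can realise the $k$-type of $(\vec u,v)$ by some $(\vec u',v')$ in $M'$.

Conversely, suppose $N'\models\varphi(\vec u',v')$. We try to reproduce $v'$ over $\vec u$ in $M$. First add its new blocks and loose points, with the correct links. Then add its new lines, with the correct traces on $K_0$, on the small blocks involved, and on the points of $v$. This is allowed by {\sf B}3, because the at most $d$ points of $v$ cover no block of size $>k$.

Let $(\vec u',v'')$ realise the $k$-type of $(\vec u,v)$ in $M'$. We can pass from $v'$ to $v''$ by changing one incidence $(a,b)$ at a time. Here $a,b\notin K_0$, the loose point $a$ occurs in $\vec u'$ only, and the line $b$ occurs in the last argument only. By the induction hypothesis, $\varphi$ has the same value in $N$ and $N'$ on tuples from $M'$. If one change altered this value, then $\varphi$ or $\neg\varphi$ would give a window over the set of all remaining atoms. So $N'\models\varphi(\vec u',v'')$, and hence $N\models\varphi(\vec u,v)$.
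\end{proof}

\subsection{Independence}

The next two lemmas use standard arguments from simplicity theory.

\begin{lemma}\label{indep}
The theory of $N$ is supersimple of finite $\SU$-rank. Moreover, for $K\subseteq L$ we have:
\begin{enumerate}[i.]
\item If $A\subseteq\gen K$, $D\subseteq\gen L$ and $e\ind_A D$, then some conjugate of $e$ over $AD$ is apart from $L$ over $K$.
\item If $e$ is apart from $L$ over $K$, then $e\ind_{\gen K}\gen L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is apart from $L$ over $K$, its $M$-type over $L$ does not divide over $K$. Indeed, the members of an indiscernible sequence of copies of $L$ are disjoint outside a common part, and we can give fresh atoms the same links to each of them. So the length of a dividing chain in $M$ is bounded by the number of atoms. From a sequence that witnesses dividing in $N$ we can extract an $M$-indiscernible one. Hence, by conjugating the parameters one after another, we can turn a dividing chain in $N$ into one in $M$. This proves the first assertion.

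For (i), take copies $L_i$ of $L$ that are unlinked over $K$. The corresponding copies $D_i$ of $D$ are indiscernible over $A$. So there is an $e'$ such that each $e'D_i$ is conjugate to $eD$ over $A$. It is apart from some $L_i$ over $K$. Now move $L_i$ back to $L$.

For (ii), take copies $e_0,e_1,\dots$ of $e$ whose supports are unlinked over $L$ with each other and with that of $e$. The type of $e$ over $\gen Le_{<\omega}$ is finitely satisfiable in $e_{<\omega}$. So, for some $n$, it does not fork over $e_0,\dots,e_{n-1}$. By symmetry, it does not fork over $e_n,\dots,e_{2n-1}$. Its canonical base is algebraic over both tuples, so it is supported in $\supp(e)\cap L\subseteq K$.
\end{proof}

\begin{lemma}\label{rankone}
If $e\notin\acl(A)$, there are a finite $D$ with $D\ind_A e$ and a $c\in\acl(ADe)$ with $\SU(c/AD)=1$.
\end{lemma}

\begin{proof}
Let $r:=\SU(e/A)$, and take an extension of rank $r-1$. Choose a finite part $c$ of its canonical base with $\SU(e/Ac)=r-1$. Then $c\notin\acl(A)$. Choose $D$ with $\SU(c/AD)=1$ and $D\ind_{Ac}e$. The canonical base of $e$ over $ADc$ still contains $c$, so $e$ and $c$ are dependent over $AD$. It follows that $\SU(e/AD)=r$ and $c\in\acl(ADe)$.
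\end{proof}

The following property is total triviality in the sense of Goode \cite{Goode}. In infinite rank, triviality need not pass to reducts: see Evans \cite{Evans}.

\begin{lemma}\label{trivial}
Let $A$ have finite support. If $x\ind_A y$ and $x\ind_A z$, then $x\ind_A yz$.
\end{lemma}

\begin{proof}
Take a counterexample in which the sum of the three ranks is least. We may add to $A$ parameters that are independent of $xyz$. So, by Lemma~\ref{rankone}, we may assume there are $c_x\in\acl(Ax)$, $c_y\in\acl(Ay)$ and $c_z\in\acl(Az)$ of rank one.

If $x\ind_A c_yz$, then $(x,y,z)$ is a smaller counterexample over $Ac_y$. So $(x,c_y,z)$ is a counterexample over $A$, and $y$ has rank one. The same holds for $z$. If $c_x\ind_A yz$, we get a smaller counterexample over $Ac_x$. So $x$ has rank one too. It follows that $x,y,z$ are pairwise independent, and that each is algebraic over the other two. By taking a non-forking extension, we may assume $A=\gen K$.

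Among all conjugates and permutations of this triple, choose one for which $\supp(x)$ has the most atoms outside $K$. By Lemma~\ref{indep}(i), we can conjugate $yz$ over $Ax$ so that $x$ and $y$ are apart over $K$. Since each of $x,y$ is algebraic over the other and $z$, the support of $z$ contains all atoms of $x$ and of $y$ outside $K$. As $y\notin\gen K$, this contradicts the choice of $x$.
\end{proof}

\subsection{Germs}

Let $R$ be a relation between two sets, all definable over $\gen K$. Write $u\sim u'$ if $R(u,w)\leftrightarrow R(u',w)$ for every $w$ that is apart from $uu'$ over $K$. This is an equivalence relation, since a witness $w$ can be moved away from any further finite set. We call its classes \emph{germs} over $K$. If a germ $e$ is apart from $w$ over $K$, we let $e(w)$ be the truth value of $R(u,w)$, for any $u\in e$ that is apart from $w$ over $K$.

\begin{lemma}\label{germ}
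The relation $\sim$ is definable over $\gen K$, so germs are elements of $N^{\sf eq}$. When $e(w)$ is defined, it depends only on the type of $(e,w)$ over $\gen K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{indep}, we may replace `apart' by `independent over $\gen K$' in the definition of $\sim$. So $\sim$ is a union of types over $\gen K$.

It is also $M$-definable. To see this, take $k$ so large that $R$ depends only on $k$-types over $K$, and that the representatives of $u,u'$ together have at most $k$ entries. A witness $w$ to $u\not\sim u'$ can be represented by a tuple whose atoms outside $K$ are fresh. By {\sf B}3--{\sf B}5, we can reproduce these atoms, with the same incidences to the $k$-closure, over any other pair of representatives of the same $k$-type over $K$. So $\sim$ depends only on that $k$-type. Now $\sim$ and its complement both determine closed sets of $N$-types, and so $\sim$ is definable.

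Suppose $(e,w)$ and $(e',w')$ have the same type and both values are defined. Take $u\in e$ apart from $w$ over $K$. Then $u\ind_{\gen Ke}w$. Choose $u'$ such that $(u',e',w')$ is conjugate to $(u,e,w)$. By Lemma~\ref{indep}(i), we can take $u'$ apart from $w'$ over $K\cup\supp(e')$, and thus over $K$. So $e(w)=e'(w')$.
\end{proof}

The next lemma is the central step. It says that a germ cannot mix two atoms without $N$ being able to separate them.

\begin{lemma}\label{oneatom}
Let $e$ be a germ over $K$, let $K\subseteq L$, and let $x$ be an atom of $\supp(e)\setminus L$. Put $L':=(L\cup\supp(e))\setminus x$. If $\SU(e/\gen{L'})=\SU(e/\gen L)$, then $x$ is the only atom of $\supp(e)\setminus L$. In particular, this is so if $\SU(e/\gen L)=1$.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{indep}(ii), $e$ is independent over $\gen L$ of every tuple whose support omits $x$.

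Suppose there is a second atom. Take $u\in e$ and put $Q:=\supp(u)\setminus(L\cup x)$. For $i,j<n$, choose disjoint copies $x_i$ and $Q_j$ such that each $(x_i,Q_j)$ is a copy of $(x,Q)$ over $L$, with no incidences between different $Q_j$. Let $u_{ij}$ and $e_{ij}$ be the corresponding copies of $u$ and $e$. Each $e_{ij}$ is independent over $\gen L$ of the union of the other rows. So, by Lemma~\ref{trivial}, the rows $E_i:=(e_{ij})_{j<n}$ are independent over $\gen L$.

The germs $e_{00}$ and $e_{01}$ have different supports. So there is a $w$, apart over $K$ from $L$ and the array, on which $u_{00}$ and $u_{01}$ disagree. Let $q$ be its type over $\gen L$. This type does not fork over $\gen K$. By symmetry, any two entries of a row are distinguished by a realisation of $q$ that is apart from the array. Hence these realisations show at least $\log_2 n$ different patterns of truth values on each row.

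Choose conjugates $(u'_{ij})_j$ of $(u_{ij})_j$ over $\gen LE_i$ such that the new rows are independent over $\gen L$. Select one of the above patterns for each row. By the Independence Theorem, one realisation $w'$ of $q$, independent of the new rows, has all the selected patterns on them. By Lemma~\ref{indep}(i), we can take $w'$ apart over $K$ from $L$ and both arrays. Since $u'_{ij}\sim u_{ij}$, it has the same patterns on the old rows. So elements apart from the array show at least $(\log_2n)^n$ patterns on $(u_{ij})$.

On the other hand, fix $k$ such that the formula $R(u_{ij},w')$ depends only on $k$-types over $L$. Represent $w'$ by a tuple whose atoms avoid the $x_i$ and $Q_j$. The pattern of $w'$ is determined by the isomorphism type over $L$ of the $k$-closure of this tuple, together with its incidences with the $2n$ sets $x_i$ and $Q_j$. So there are at most $C^n$ patterns, where $C$ does not depend on $n$. For large $n$ this is a contradiction.
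\end{proof}

\subsection{Thin Windows}

A subset of $N^{\sf eq}$ is \emph{thin} over $K$ if each member has at most one atom of its support outside $K$. Such a member is the value, at a line, a point or an enumerated block, of a map that is $M$-definable over $K$. The images of these maps are thin. So, by compactness, a thin type is contained in a thin definable set.

\begin{lemma}\label{thin}
If there is a window, then there is one in which $f$ and $g$ take their values in thin definable sets $S$ and $W$.
\end{lemma}

\begin{proof}
\emph{The lines.} Start with a window over $K$, and consider germs over $K$ of elements on the $g$-side. For $a\models\alpha$ outside $\supp(e)$, write $e(a)$ for $e(f(a))$. Call $(L,e)$ \emph{good} if $K\subseteq L$ and $e(a)\neq e(a')$ for some $a,a'\models\alpha$ outside $L\cup\supp(e)$ that have the same $M$-type over $L$. The germ of $g(b)$ is good with $L=K$. Choose a good pair with $\SU(e/\gen L)$ least.

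By changing one incidence at a time, we may assume that $a$ and $a'$ differ on just one line $b$ of $\supp(e)\setminus L$. So the pair remains good if we add all other atoms of $e$ to $L$. By minimality and Lemma~\ref{oneatom}, $b$ is the only atom of $e$ outside $L$. This argument applies to every good pair of least rank.

Add to $L$ disjoint copies $(a_i,a_i')$ of $(a,a')$ over $Lb$, more of them than a germ has atoms. Call the result $L^+$. If $e'$ is conjugate to $e$ over $\gen{L^+}$, its support omits one of these pairs. By Lemma~\ref{germ}, $(L,e')$ is then good, and it has least rank. So the type of $e$ over $\gen{L^+}$ is thin. Take a thin definable $W$ containing it, and let the new $g$ send each copy of $b$ over $L^+$ to the corresponding copy of $e$. Restrict $\alpha$ to the new points with the $M$-type of $a$ over $L$. By Lemma~\ref{germ}, we have a window over $L^+$.

\smallskip
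\emph{The points.} Rename $L^+$ as $K$. We now consider germs over $K$ of elements on the $f$-side, with $w$ ranging over $W$. Different $a$ give $f(a)$ different germs, so the germ of $f(a)$ has $a$ in its support. Choose $(L,e)$ with $\SU(e/\gen L)$ least, subject to $K\subseteq L$ and the existence of a loose point $a$ in $\supp(e)\setminus L$. By Lemma~\ref{oneatom}, every such pair of least rank has just one atom outside $L$.

We claim that the rank is one. Take $D$ and $c$ as in Lemma~\ref{rankone}. By Lemma~\ref{indep}, we can arrange that $a\notin\supp(D)$, and then add $\supp(D)$ to $L$ without changing the ranks of $e$ and $c$. Now $a\in\supp(c)$. If $e\notin\acl(\gen Lc)$, some conjugate $e'$ of $e$ over $\gen Lc$ has an atom outside $L\cup\{a\}$. Since $c\in\acl(\gen Le')$, it also has the atom $a$. But $(L,e')$ has least rank, a contradiction. This proves the claim. By Lemma~\ref{oneatom}, the type of $e$ over $\gen L$ is thin. Take a thin definable $S$ containing it.

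Let the new $f$ send each copy of $a$ over $L$ to the corresponding copy of $e$. For a copy $a'\neq a$, the germs $f(a)$ and $f(a')$ disagree on some $w\in W$ that is apart from $L\cup\{a,a'\}$ over $K$. So $a$ and $a'$ have different $M$-types over $L\cup\supp(w)$. Thus the one atom of $w$ outside $K$ is a line that separates them. The copies of $w$ over $L$ provide the new $g$. By Lemma~\ref{germ}, we again have a window.
\end{proof}

\subsection{Charts}

An interpretation between theories needs a definable domain of parameters. To obtain one, we move our configuration into an arbitrary elementary substructure of $N$. From now on, truth values are elements of $\mathbb F_2$.

Let $R\subseteq S\times W$ be definable. A \emph{chart} for $(S,W,R)$ consists of a number $k\ge2$, a finite set $P$ that equals its $k$-closure, and finitely many maps into $S$ or into $W$ that are $M$-definable over $P$. We call these maps \emph{kinds}, and we require:
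\begin{itemize}
\item the images of the kinds cover $S$ and $W$;
\item the domain of each kind is one $k$-type over $P$: that of the empty tuple, or of a line, an enumerated small block or a plain point outside $P$;
\item for kinds $g$ and $h$, the value of $R(g(x),h(y))$ depends only on the $k$-type of $(x,y)$ over $P$.
\end{itemize}
The set enumerated by $x$ is a \emph{base} of $g(x)$. A \emph{bound} for the chart is a number $c\ge k$ that bounds both the number of kinds and the number of elements with any one base. If $S$ and $W$ are thin, a chart exists by compactness.

Suppose $g$ is defined on plain points and $h$ on lines. Then $R(g(a),h(b))$ is either constant, or equal to ${\sf I}(a,b)$ plus a constant. In the second case we say that $g$ is \emph{active} against $h$.

\begin{lemma}\label{move}
Suppose $X$ is infinite and there is a window. Let $N_0\preceq N$. Then some $(S,W,R)$ definable over $N_0$ has a chart with a kind $g_0$ that is active against some kind and takes two distinct values in $N_0^{\sf eq}$.
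\end{lemma}

\begin{proof}
Take a window as in Lemma~\ref{thin}. Choose $a_1\ne a_2$ in $\alpha$ and $b_1\ne b_2$ in $\beta$. Keep only the $w\in W$ that distinguish $f(a_1)$ from $f(a_2)$, and the $u\in S$ that distinguish $g(b_1)$ from $g(b_2)$. Add the four atoms to $K$, and delete the finitely many elements supported in $K$.

The atom of a remaining $w$ is a line $b$, and $R(f(a),w)+{\sf I}(a,b)$ is constant on $\alpha$. The atom of a remaining $u$ is a block or a loose point, and $R(u,g(b))$ depends non-trivially on its link with $b$. We obtain the following properties.
\begin{enumerate}[a.]
\item All elements of $S$ and $W$ have rank at most one over the parameters. This follows from thinness and Lemma~\ref{indep}(ii).
\item Each $u\in S$ is distinguished by infinitely many $w$ from all but finitely many $u'\in S$, namely from those with a different atom. The same holds with $S$ and $W$ exchanged.
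\item For all large $m\in X$, the graph $(S,W,R)$ has infinitely many disjoint minimal even subsets of $S$ of size $m$. To see this, take a chart in which an extension of $f$ is a kind, and apply it to blocks of size $m$ that lie inside its domain.
\end{enumerate}

Let $q$ be a finite tuple of parameters for $(S,W,R)$, and let $q'$ be a conjugate of $q$. Properties (a) and (b) hold for the graph defined by $q'$. By (a), a non-algebraic element of that graph is independent. So, by (b), each element is interalgebraic with its germ over $\supp(q')$. By Lemma~\ref{oneatom}, the graph is thin over $\supp(q')$.

We now apply compactness to the pairs formed by a representative of such a $q'$ and an element of its graph. This gives a formula $\pi$ true of $q$, and a number $c$, such that the graph defined by any $q'\models\pi$ has a chart with bound $c$. Choose $m>c(c+1)$ as in (c). By elementarity, there is a $q'\models\pi$ in $N_0^{\sf eq}$ whose graph has $c+1$ disjoint minimal even sets of size $m$ in $N_0^{\sf eq}$. It suffices to show that each of these sets has a member of an active kind.

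Suppose such a set $D$ has none. Choose a kind and a base for each member, and group the members by their bases. Fix a kind $h$ of $W$. For $y$ different from the base of a group, the sum of $R(u,h(y))$ over that group depends only on the link of $y$ with the base. For plain bases it is constant, by assumption. The links with lines and small blocks can be chosen independently, and the sum over all groups is zero. So every group has a constant sum for $y$ different from its base. Since the total is zero, it has the same sum when $y$ is its base.

Each group thus determines a vector in $\mathbb F_2^c$. There are more than $c+1$ groups, so a non-empty proper subfamily has sum zero. This contradicts the minimality of $D$.
\end{proof}

\subsection{Recovering the Blocks}

\begin{lemma}\label{clean}
Suppose $X$ is infinite and there is a window. Then every $N_0\preceq N$ interprets a model of $\B_{X\setminus[0,c]}$, for some $c$.
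\end{lemma}

\begin{proof}
Take $(S,W,R)$, a chart with bound $c$, and $g_0$ as in Lemma~\ref{move}. We write $N_0$ also for $N_0^{\sf eq}$. We modify the graph in six steps, using parameters from $N_0$ only.

\smallskip
\emph{Step 1: separating points from lines.} Let $u_1=g_0(a_1)$ and $u_2=g_0(a_2)$ be distinct elements of $N_0$. Keep the $w\in W$ that distinguish them. Infinitely many remain. All but finitely many of these are based on lines, and $g_0$ is active against their kinds. Choose two of them in $N_0$, of the same kind and based on lines $b_1\neq b_2$. Keep the $u\in S$ that distinguish these two. All but finitely many of the remaining $u$ are based on small blocks or plain points. The element $g_0(a)$ remains if $a$ lies on $b_1$ and not on $b_2$.

\smallskip
\emph{Step 2: making the kinds of lines uniform.} Replace $W$ by an infinite subset, definable over $N_0$, that has infinite intersection with as few kinds as possible. Let $L$ contain $P$, $a_1,a_2,b_1,b_2$ and the supports of all parameters used so far. Let $S^\circ$ and $W^\circ$ consist of the elements not supported in $L$. Delete the finitely many elements of $N_0$ that are supported in $L$.

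Let $D\subseteq S^\circ\cap N_0$ be finite. The \emph{pattern} of $w$ on $D$ is $(R(u,w))_{u\in D}$. For a kind $h$ that meets $W^\circ$, let $\Pi_h(D)$ be the set of patterns of its values in $W^\circ$. A line of any given $M$-type over $L$ can have arbitrary links with the atoms of $D$. So $\Pi_h(D)$ is a product, with one factor for each atom, and each of its patterns occurs infinitely often within each such type.

Each pattern in $\Pi_h(D)$ therefore defines an infinite subset of $W$ over $N_0$. By the choice of $W$, this subset has infinite intersection with every kind that meets $W^\circ$. So $\Pi(D):=\Pi_h(D)$ does not depend on $h$. By elementarity, $\Pi(D)$ is also the set of patterns realised in $N_0$, and each is realised there infinitely often.

\smallskip
\emph{Step 3: removing short dependencies.} A \emph{circuit} is a minimal finite subset of $S$ on which some pattern is not realised. In $N_0$, all members of a circuit have the same atom. A circuit with two members whose sum is constant is a \emph{parallel pair}.

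By Step 2, an element of $N_0$ with a plain base is either constant on $W^\circ$, or its kind is active against every kind that meets $W^\circ$. Two non-constant elements with the same plain base are parallel. A small block carries at most $c$ elements. So the circuits of size $>c$ in $N_0$ are exactly the sets that consist of one non-constant element for each point of a block of size $>c$. We call them \emph{long}.

Delete the members of all circuits of size $\le c$ that are not parallel pairs. No member of a long circuit is deleted. If $D$ consists of pairwise non-parallel remaining elements of $N_0$, the only constraint on $\Pi(D)$ is that the sum over each long circuit in $D$ has a fixed value.

\smallskip
\emph{Step 4: normalising.} Choose $w_0\in W^\circ\cap N_0$, with line $b_0$, and put
\[R'(u,w):=R(u,w)+R(u,w_0)+R(u_1,w)+R(u_1,w_0).\]
Parallel elements have the same neighbours for $R'$. Within one kind, $R(u_1,w)$ depends only on the $M$-type of the line of $w$ over $L$. Moreover, long circuits have even size. So, for $D$ as in Step 3, the $R'$-patterns are exactly those with sum zero on each long circuit. If $w\in W^\circ$ has line $b$, then
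\[R'(g_0(a),w)={\sf I}(a,b)+{\sf I}(a,b_0)+{\sf I}(a_1,b)+{\sf I}(a_1,b_0).\tag{$*$}\]
Delete the finitely many $w\in N_0$ with line $b_0$. The word `circuit' keeps referring to $R$.

\smallskip
\emph{Step 5: recognising equal lines.} Two elements of $W^\circ\cap N_0$ are \emph{mates} if they have the same line. For each pair of kinds that occurs for a pair of mates, choose one such pair. Keep the $u$ that give both members of each chosen pair the same $R'$-value. By $(*)$, the values of $g_0$ pass this test. For a non-constant $u\in N_0$ with a plain base, $R'(u,h(b))+R'(u,h'(b))$ does not depend on $b$. So, if such a $u$ passes, it distinguishes no mates at all. We claim:

\begin{quote}
$(\dagger)$ Let $m\in X$ with $m>c$. Let $w_1,\dots,w_r$ be remaining elements of $W\cap N_0$ with distinct lines, and let $E_1,\dots,E_r\subseteq\{1,\dots,m\}$ have even size. Then $N_0$ has infinitely many disjoint circuits $\{v_1,\dots,v_m\}$ that pass the test and satisfy $R'(v_i,w_j)$ iff $i\in E_j$.
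\end{quote}

By elementarity, it suffices to find such circuits in $N$, in the set $S$ as it was before Step 3. Take a fresh block $C$ of size $m$ whose points all have the same incidences with the lines of $L$. Choose these incidences so that the points are in the domain of $g_0$ and lie on $b_1$ but not on $b_2$. Give $C$ the empty link with $b_0$. Give it the link $E_j$ or its complement with the line of $w_j$, as $(*)$ requires. The sum of $R$ over $g_0(C)$ is zero on $W^\circ$. It is also zero on the elements supported in $L$, which are constant on $g_0(C)$. Every proper subset of $g_0(C)$ has all patterns. So $g_0(C)$ is a circuit, and $(\dagger)$ follows.

Fix $n\in X$ with $n>c$. By $(\dagger)$, two elements of $W\cap N_0$ are mates iff they have the same $R'$-value on all members of remaining circuits of size $n$. So being mates is definable in $N_0$.

\smallskip
\emph{Step 6: the quotient.} Working in $N_0$, delete the $u$ that distinguish some mates. The long circuits that passed the test are not affected. Identify mates, and identify elements of $S$ with the same neighbours. By Step 4, the blocks of the resulting graph are the images of the remaining long circuits, and {\sf B}1--{\sf B}3 hold. By $(\dagger)$, the sizes of the blocks are exactly the members of $X$ above $c$, and {\sf B}4 holds. Since these sizes are unbounded, $(\dagger)$ also gives {\sf B}5.
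\end{proof}

\subsection{The main Result}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to a monster model does not change the theory of $N$. If $X$ is finite, the first alternative holds by Lemma~\ref{qe}. If there is no window, it holds by Lemma~\ref{tame}.

In the remaining case, note that the theory of $N$ has countably many types. So it has an atomic model $N_0\preceq N$. By Lemmas~\ref{clean} and~\ref{modify}, $N_0$ interprets a model of $\B_X$. The type of the parameters is isolated, and an isolating formula serves as the parameter domain of an interpretation of $\B_X$ in the theory of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete}]
Take $X$ in the given degree. Then $\B_X$ is minimal by Theorem~\ref{main}. Let $M_X$ be its countable saturated model. An undecidable structure interpretable in $M_X$ interprets a model of $\B_X$. That model is again countable and saturated, so it is isomorphic to $M_X$.
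\end{proof}

\begin{example}\label{jan}
No undecidable completion $V$ of Janiczak's theory ${\sf J}$ of one equivalence relation is minimal. By passing to pairs of equivalent elements, $V$ interprets the undecidable completion $V'$ in which all class sizes are squared. Suppose $V'\rhd V$. The sentence `there is a class of size $n$' then translates to a sentence of quantifier rank at most $cn$, for a constant $c$. Over ${\sf J}$, such a sentence is effectively decided by which sizes $\le cn$ occur. So we can compute whether size $n$ occurs in $V$ from the sizes $\le\sqrt{cn}$ that occur in $V$. By recursion, $V$ is decidable.
\end{example}

\section{Recursively Enumerable Theories}\label{resec}

\subsection{Weak Interpretability}

\begin{theorem}\label{weak}
Let $T$ be any essentially undecidable extension of $\B$. If an essentially undecidable $U$ is weakly interpretable in $T$, then $T$ is weakly interpretable in $U$.
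\end{theorem}

\begin{proof}
Some model $N$ of $U$ is interpretable in a model of a completion $\B_X$ of $T$. The theory of $N$ is undecidable. By Theorem~\ref{main}, it interprets $\B_X$, and hence $T$.
\end{proof}

This form of minimality puts no restriction on the Lindenbaum algebra. Let $V$ be any essentially undecidable RE theory, with sentences $\varphi_0,\varphi_1,\dots$. Add to $\B$ each boolean combination of the ${\sf A}_{2n+2}$ for which $V$ proves the corresponding combination of the $\varphi_n$. The result is an RE theory to which Theorem~\ref{weak} applies, and its Lindenbaum algebra is recursively isomorphic to that of $V$. In particular, it can be effectively inseparable.

\subsection{A Result by Martin and Pour-El}

The following theorem is due to Martin and Pour-El \cite{MP}. For the addition about the degree, see Downey \cite{Downey} and Downey, Jockusch and Stob \cite{DJS}.

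\begin{theorem}\label{mpe}
There are disjoint RE sets $Y$ and $Z$ such that the propositional theory $\{p_n\mid n\in Y\}\cup\{\neg p_n\mid n\in Z\}$ is essentially undecidable, and each of its RE extensions is finitely axiomatised over it. This theory can be taken of low degree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{re}]
With $Y$ and $Z$ as in Theorem~\ref{mpe}, put
\[T:=\B+\{{\sf A}_{2n+2}\mid n\in Y\}+\{\neg{\sf A}_{2n+2}\mid n\in Z\}.\]
Let $\mathcal P$ be the compact space of those $X$ for which $\B_X$ extends $T$. By Lemma~\ref{qe}, $T$ is essentially undecidable, and each RE extension of $T$ determines a clopen subset of $\mathcal P$. Item (i) is an instance of Theorem~\ref{weak}.

For (ii), let an essentially undecidable RE theory $U$ be semantically embedded in $T$ by $\tau$. Extend $T$ by saying, for each finite part of $U$, that $\tau$ defines a model of it for some parameters. This determines a non-empty clopen set $\mathcal Q\subseteq\mathcal P$. For each translation $\rho$, let $\mathcal C_\rho$ be the set of $X$ such that some completion of $U$ interprets $\B_X$ via $\rho$. These sets are closed, by compactness. They cover $\mathcal Q$, by Theorem~\ref{main}.

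By the Baire Category Theorem, one $\mathcal C_\rho$ contains all members of $\mathcal P$ with a certain initial segment. Any member of $\mathcal P$ stays in $\mathcal P$ if we give it this initial segment. Since $Y$ is infinite, Lemma~\ref{modify} provides finitely many translations that undo these changes. We compose them with $\rho$, and use extra parameters to select one of the composites. The result embeds $T$ semantically in $U$.

For (iii), the faithful interpretation gives a continuous map from $\mathcal P$ onto the space of completions of $U$. By Theorem~\ref{main}, each of these completions interprets $T$. The completions in which a given translation interprets $T$ are those of an RE theory. So their preimage in $\mathcal P$ is clopen, and hence they form a clopen set. By compactness, finitely many translations suffice, and a definition by cases yields $U\rhd T$.

For (iv), a consistent RE extension of $T$ has the form $T+\varphi$, where $\varphi$ is a boolean combination of the ${\sf A}_m$. For all but finitely many $n$, it proves ${\sf A}_{2n+2}$ iff $n\in Y$, and it refutes ${\sf A}_{2n+2}$ iff $n\in Z$. So it computes $Y\oplus Z$. Conversely, $Y\oplus Z$ decides it by truth tables.
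\end{proof}

Our examples are not finitely axiomatised, and we do not know whether this can be remedied.

\begin{question}
Is there a finitely axiomatised essentially undecidable theory all of whose completions are minimal among undecidable complete theories?
\end{question}

\end{document}
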